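\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_n)}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\tc}{\tilde\chi}
\newcommand{\Cas}{\mathrm{Cas}}

\title{Level-$0$ Actions of $\uq$ on Highest Weight Modules of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which irreducible highest weight modules of $\uq$, of any complex
level and with finite-dimensional homogeneous components, carry a level-$0$
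action that combines with the original one into a toroidal action. Besides the
trivial and the integrable level-$1$ modules, they are all modules of critical
level and, for $n\ge3$, two series of level $-1$. The action is essentially
unique. No integrable module of level $\ge2$ has one.
\end{abstract}

\section{Introduction}

Jimbo, Kedem, Konno, Miwa and Petersen \cite{JKKMP} found that the level-$1$
integrable modules of $U_q(\widehat{\mathfrak{sl}}_2)$ carry a second action of
the same algebra, which has level $0$ and preserves the degree. In this paper we
determine, for every rank and every level, the modules on which this happens. We
begin by recalling what is known.

The action of Ref.~\cite{JKKMP} deforms the Yangian symmetry of the level-$1$ WZW
model \cite{HHTBP,BPS}. Takemura and Uglov \cite{TU1} constructed such an action
on the $q$-deformed Fock spaces of $\uq$. It was then understood that the two
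actions are those of the two quantum affine subalgebras of a quantum toroidal
algebra \cite{Sa,VV,STU}. In particular Saito, Takemura and Uglov \cite{STU}
obtained toroidal actions on the irreducible level-$1$ modules for $n\ge3$, and
Takemura \cite{Ta} decomposed these modules under the level-$0$ action. Miki
\cite{Mi1} showed, for $n\ge3$ and assuming a triangular decomposition, that the
toroidal level-$0$ action is given on spinon vectors by the formula of
Ref.~\cite{JKKMP}.

At higher levels, the spinon basis of Ref.~\cite{BLS} and the spectral
decomposition of Ref.~\cite{ANOT} suggest a similar symmetry. Actions have been
constructed at all levels \cite{Ug,TU2,Mi1,FJM}, but on modules of
$\widehat{\gl}_n$, that is, after tensoring with the Fock space of a free boson.
Our motivation was to decide when this boson can be removed.

Some compatibility between the two actions must be required. Otherwise the
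evaluation homomorphism, applied to each homogeneous component, gives a trivial
answer. We require what holds in the known cases, namely that the two actions
come from one toroidal action. The answer (Theorem~\ref{main}) is that a
non-trivial module has such an action in exactly three cases:
\begin{itemize}
\item it is integrable of level $1$;
\item it has level $-1$, $n\ge3$, and its top component is a symmetric power of
the vector representation or of its dual;
\item it has the critical level $-n$, with any top component.
\end{itemize}
The action is unique up to the obvious symmetries. Thus the construction extends
to two new infinite families, and it cannot be extended to any integrable module
of higher level. For simple Lie algebras other than $\sln$ there are no
non-trivial examples. We assume that the homogeneous components are
finite-dimensional, and we say nothing about weaker notions of compatibility.

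Three comments on the methods may be useful.

(i) At the critical level the action is a specialization of Miki's evaluation
homomorphism \cite{Mi1,FJM}. The boson is removed as in Ref.~\cite{STU}.

(ii) At level $-1$ we adapt the free field formulas for superalgebras of
Refs.~\cite{KSU,BM}. The main point is irreducibility under $\uq$. It holds only
for $n\ge3$, as in the classical case \cite{AP}.

(iii) The converse is the longest part. We compute the pairing on the first
excited level in closed form, as a product of $R$-matrices. A few small top
components escape this test. For them we change the grading and continue
analytically in the highest weight.

\section{Toroidal level-$0$ actions}

This section sets up the problem. We fix $q\in\C$ with $0<|q|<1$ and an integer
$n\ge2$, and write $[m]=(q^m-q^{-m})/(q-q^{-1})$ and
$\delta(z)=\sum_{m\in\Z}z^m$.

\subsection{The algebra $\E$}

We follow the conventions of Ref.~\cite{FJM}. For $d\in\C^\times$, the quantum
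toroidal algebra $\E$ is generated by an invertible central element $C$ and the
coefficients of
\begin{gather*}
E_i(z)=\sum_mE_{i,m}z^{-m},\qquad F_i(z)=\sum_mF_{i,m}z^{-m},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr),
\end{gather*}
where $i\in\Z/n\Z$. The $K_i$ measure weights in the usual way. Put
\[
a_{ij}(r)=\frac{[r]}r\bigl((q^r+q^{-r})\delta_{ij}-d^r\delta_{i+1,j}-d^{-r}\delta_{i-1,j}\bigr),
\qquad \eta_r=\frac{C^r-C^{-r}}{q-q^{-1}}.
\]
The other relations are
\begin{gather}
[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,a_{ij}(r)\eta_r,\label{HH}\\
\begin{split}
[H_{i,r},E_j(z)]&=a_{ij}(r)C^{-(r+|r|)/2}z^rE_j(z),\\
[H_{i,r},F_j(z)]&=-a_{ij}(r)C^{-(r-|r|)/2}z^rF_j(z),
\end{split}\label{HE}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}
\bigl(\delta(Cw/z)K_i^+(w)-\delta(Cz/w)K_i^-(z)\bigr),\label{EF}\\
\begin{split}
d_{ij}g_{ij}(z,w)E_i(z)E_j(w)+g_{ji}(w,z)E_j(w)E_i(z)&=0,\\
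d_{ji}g_{ji}(w,z)F_i(z)F_j(w)+g_{ij}(z,w)F_j(w)F_i(z)&=0,
\end{split}\label{EE}
\end{gather}
and Drinfeld's Serre relations. In \eqref{EE} we have $j\in\{i,i\pm1\}$; for
other $j$ the currents commute. Here $g_{ii}=z-q^2w$ and $d_{ii}=1$. For $n\ge3$,
$g_{i,i\pm1}=z-q^{-1}d^{\pm1}w$ and $d_{i,i\pm1}=d^{\mp1}$. For $n=2$ and
$i\ne j$, $g_{ij}=(z-q^{-1}dw)(z-q^{-1}d^{-1}w)$ and $d_{ij}=-1$.

The currents with $1\le i\le n-1$, taken at $d^{-i}z$, satisfy the relations of
Drinfeld's realization of $U=\uq$. The zero modes $E_{i,0},F_{i,0},K_i$
($i\in\Z/n\Z$) satisfy the Chevalley relations of a second copy $U^0$ of $\uq$.

We shall use the \emph{rotation} $i\mapsto i+1$, and the \emph{flip}
$i\mapsto-i$, which inverts $d$. For $\zeta^n=1$, the substitution
$z\mapsto\zeta^iz$ in the $i$-th currents replaces $d$ by $\zeta d$. Finally,
$C\mapsto-C$, $F_i(z)\mapsto F_i(-z)$, $K_i^+(z)\mapsto K_i^+(-z)$ is an
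automorphism.

\subsection{The problem}

Let $\la=(\la_1\ge\dots\ge\la_n)$ be a dominant integral weight, and let
$\om_1,\dots,\om_{n-1}$ be the fundamental weights of $\sln$. We denote by
$L(\la,k)$ the irreducible highest weight $U$-module with top component $V(\la)$
and $C=q^k$, $k\in\C$. By the last automorphism only $q^{2k}$ matters, and
equalities between levels are meant in this sense. The module $M=L(\la,k)$ is
graded, $M=\bigoplus_{j\ge0}M_{-j}$, and each $M_{-j}$ is finite-dimensional.

A \emph{toroidal level-$0$ action} on $M$ is an extension of the action of $U$ to
$\E$, for some $d$, such that $K_0\cdots K_{n-1}=1$ and such that
$E_{0,m},F_{0,m},H_{0,m}$ have degree $m$. The algebra $U^0$ then acts with level
$0$ on each $M_{-j}$, extending the action of $U_q(\sln)$. We can always
\emph{rescale} an action by $E_0\mapsto cE_0$, $F_0\mapsto c^{-1}F_0$.

\begin{lem}\label{serre}
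On a graded space with finite-dimensional components, the Serre relations follow
from the other relations.
\end{lem}

\begin{proof}
Let $j=i\pm1$. The operator $E_{j,l}$ commutes with $F_{i,0}$. It is therefore a
lowest weight vector in the finite-dimensional $U_q(\mathfrak{sl}_2)$-module of
linear maps between two components. This gives the Serre relation in which all
modes of $E_i$ are $0$, for every $l$. Commuting with $H_{i,r}$ gives the general
relation, by induction on the number of non-zero modes of $E_i$. The same
argument applies to $F$.
\end{proof}

\subsection{The parameter $d$}

The matrix $(a_{ij}(r))_{1\le i,j\le n-1}$ is invertible. Hence there is a unique
\[
Z_r=H_{0,r}+\sum_{i=1}^{n-1}c_{i,r}H_{i,r}
\]
that commutes with $U$. Both $[Z_r,E_0(z)]$ and $[Z_r,Z_{-r}]$ are proportional to
\begin{equation}\label{det}
\det\bigl(a_{ij}(r)\bigr)_{i,j\in\Z/n\Z}=([r]/r)^n\,(q^{nr}+q^{-nr}-d^{nr}-d^{-nr}).
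\end{equation}

\begin{lem}\label{dlem}
If a non-trivial $L(\la,k)$ has a toroidal level-$0$ action, then $d^n=q^{\pm n}$.
\end{lem}

\begin{proof}
For $r>0$ the element $Z_r$ kills the highest weight vector and commutes with
$U$, so it acts as $0$. If \eqref{det} is non-zero for some $r>0$, it follows that
$E_0(z)=0$. Then \eqref{EF} gives $K_0^2=C^2=1$, so $\la=0$ and $k=0$.
\end{proof}

\noindent{\sl Remark.}
For a simple Lie algebra not of type $A$, the toroidal algebra is defined by
Drinfeld's relations for the affine Cartan matrix. The role of $a_{ij}(r)$ is
played by $[rb_{ij}]/r$, where $(b_{ij})$ is the symmetrized Cartan matrix. We
have $|b_{ij}|<(b_{ii}+b_{jj})/2$ for $i\ne j$. So for large $r$ every principal
minor is dominated by its diagonal term and is non-zero. The proof above then
shows that only the trivial module has a toroidal level-$0$ action.

\section{Construction of the actions}

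Here we construct the actions for $d=q$. The rows and columns of $(a_{ij}(r))$
then sum to zero, so we may and do put $H_{0,r}=-\sum_{i=1}^{n-1}H_{i,r}$. The
vertex operators
\begin{align*}
\Gamma_j^+(z)&=\exp\Bigl(\sum_{r>0}\frac{C^{-r}}{\eta_r}H_{j,-r}z^r\Bigr)
\exp\Bigl(-\sum_{r>0}\frac1{\eta_r}H_{j,r}z^{-r}\Bigr),\\
\Gamma_j^-(z)&=\exp\Bigl(-\sum_{r>0}\frac1{\eta_r}H_{j,-r}z^r\Bigr)
\exp\Bigl(\sum_{r>0}\frac{C^r}{\eta_r}H_{j,r}z^{-r}\Bigr)
\end{align*}
satisfy the relations \eqref{HE} of $E_j(z)$ and $F_j(z)$ respectively.

\subsection{Level $1$ and the critical level}

For $n\ge3$, the integrable level-$1$ modules have toroidal level-$0$ actions by
Ref.~\cite{STU}, Section 3. The same formulas work for $n=2$. In the Frenkel--Jing
realization \cite{FJ} we have $K_1=q^h$, $E_1=\Gamma_1^+e^\alpha z^{1+h}$ and
$F_1=\Gamma_1^-e^{-\alpha}z^{1-h}$. Put $E_0=\Gamma_0^+e^{-\alpha}z^{1-h}$ and
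$F_0=\Gamma_0^-e^\alpha z^{1+h}$. For $i\ne j$, the contractions of
$E_i(z)E_j(w)$ and $F_i(z)F_j(w)$ are $1/((z-w)(z-q^{\mp2}w))$ respectively. Those
of $E_i(z)F_j(w)$ and $F_j(w)E_i(z)$ both equal $(z-qw)(z-q^{-1}w)$. This gives
\eqref{EF} and \eqref{EE}, and Lemma~\ref{serre} applies.

\begin{prop}\label{crit}
Every highest weight $U$-module of level $-n$ has a toroidal level-$0$ action.
\end{prop}

\begin{proof}
We use the evaluation theorem (Ref.~\cite{Mi1}; Ref.~\cite{FJM}, Section 4, for
all $n\ge2$). Let $q,d$ be multiplicatively independent and $C=(qd)^{-n/2}$.
Consider a highest weight module of the algebra generated by $U$ and the $Z_r$.
The theorem says that it becomes an $\E$-module by formulas of the form
\begin{equation}\label{ev}
E_0(z)=e^{A_-(z)}\mathsf F(z)e^{A_+(z)}\mathcal K,\qquad
F_0(z)=e^{B_-(z)}\mathsf E(z)e^{B_+(z)}\mathcal K^{-1}.
\end{equation}
Here $\mathsf E,\mathsf F$ are regularized products of the currents of $U$, and
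$\mathcal K$ acts by a scalar on each weight space. The $r$-th modes of
$A_\pm,B_\pm$ are $\eta_r^{-1}$ times linear combinations of the $H_{i,r}$, whose
coefficients are monomials in $C$ and $qd$.

Apply this to the tensor product of a Verma module of $U$ with
$\C[Z_{-1},Z_{-2},\dots]$, and let $d$ tend to $q$. In a PBW basis all matrix
elements are continuous at $d=q$, because $\eta_r\ne0$ there. So the relations of
$\E$ hold at $d=q$, where $C=q^{-n}$. By \eqref{det} the $Z_r$ are now central, and
we set them equal to $0$. On each vector, the modes of \eqref{ev} then act as
elements of $U$. Hence they preserve all $U$-submodules and act on every quotient
of the Verma module.
\end{proof}

\subsection{Level $-1$}

Let $C=q^{-1}$, and let $\mathcal B$ be the Fock space of the $H_{i,r}$,
$1\le i\le n-1$. Introduce fermions
$\chi_j^\pm(z)=\sum_{m\ne0}\chi^\pm_{j,m}z^{-m}$ ($j\in\Z/n\Z$) whose only non-zero
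anticommutators are
\[
\{\chi^+_{j,m},\chi^-_{j,-m}\}=[m].
\]
Let $\mathcal S$ be their Fock space, with the positive modes killing the vacuum.
Let $N_j$ be the charge for which $\chi_j^\pm$ counts $\pm1$, and put
$h_j=N_j-N_{j+1}$. For $\ell\in\Z$ set
$\N_\ell=\mathcal B\otimes\mathcal S_\ell$, where $\mathcal S_\ell$ is the subspace
on which $\sum_jN_j=\ell$.

We define the energy to be the oscillator energy minus $\frac12\sum_jN_j^2$. For
given charges its minimum is $\frac12\sum_j|N_j|$. So $\N_\ell$ is graded with
finite-dimensional components. Its top component has the weights of
$V(\ell\om_1)$ if $\ell\ge0$, and of $V(-\ell\om_{n-1})$ if $\ell\le0$. With
$s=q^{1/2}$, put $K_j=q^{h_j}$ and
\begin{equation}\label{bos}
\begin{split}
E_j(z)&=\Gamma_j^+(z)\,\chi_j^+(sz)\chi_{j+1}^-(z/s)\,z^{-h_j-1}(-q)^{-N_{j+1}},\\
F_j(z)&=\Gamma_j^-(z)\,\chi_{j+1}^+(z/s)\chi_j^-(sz)\,z^{h_j-1}(-q)^{N_{j+1}+1}.
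\end{split}
\end{equation}

\begin{prop}\label{bosprop}
These formulas make $\N_\ell$ a graded $\E$-module.
\end{prop}

\begin{proof}
By Lemma~\ref{serre} it suffices to check \eqref{EF} and \eqref{EE}. Put $x=w/z$
and $\epsilon=\pm1$. The contractions are
\begin{align*}
\langle\Gamma_j^\pm(z)\Gamma_j^\pm(w)\rangle&=\frac1{(1-x)(1-q^{\pm2}x)},&
\langle\Gamma_j^\pm(z)\Gamma_j^\mp(w)\rangle&=(1-qx)(1-x/q),\\
\langle\Gamma_j^\pm(z)\Gamma_{j+\epsilon}^\pm(w)\rangle&=1-q^{\epsilon\pm1}x,&
\langle\Gamma_j^\pm(z)\Gamma_{j+\epsilon}^\mp(w)\rangle&=\frac1{1-q^\epsilon x}.
\end{align*}
For $n=2$ the factors with $\epsilon=1$ and $\epsilon=-1$ are both present. Also
$\langle\chi_j^\pm(z)\chi_j^\mp(w)\rangle=\pm\gamma(x)$, where
$\gamma(x)=\sum_{m>0}[m]x^m=x/((1-qx)(1-x/q))$.

The products $E_j(z)F_j(w)$ and $F_j(w)E_j(z)$ differ only in the term with two
fermion contractions. This term is ${:}\Gamma_j^+(z)\Gamma_j^-(w){:}$ times
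$-x^{h_j}\gamma(x)$ and $-x^{h_j}\gamma(1/x)$ respectively. We have
$\gamma(x)-\gamma(1/x)=(\delta(qx)-\delta(x/q))/(q-q^{-1})$. The normal ordered
product equals $K_j^{-1}K_j^+(w)$ at $x=q$ and $K_jK_j^-(z)$ at $x=q^{-1}$. This
proves \eqref{EF} for $i=j$.

In $E_j(z)F_{j\pm1}(w)$ there is no fermion contraction. The scalar factor is the
same rational function in both orders. Its simple pole at $z=q^{\pm1}w$ is
cancelled, because two equal fermions collide there. So these currents commute.

Likewise $E_j(z)E_j(w)=X/((z-w)(z-q^2w))$, where $X$ is symmetric and vanishes at
$z=w$. The same holds for $F_j$ with $q^{-2}$ in place of $q^2$. This gives
\eqref{EE} for $i=j$.

For $n\ge3$ we find
\begin{align*}
E_j(z)E_{j+1}(w)&=-q^{-1}(z-q^2w)Y,&E_{j+1}(w)E_j(z)&=(w-z)Y,\\
F_j(z)F_{j+1}(w)&=-q^{-1}(z-w)Y',&F_{j+1}(w)F_j(z)&=(w-q^{-2}z)Y',
\end{align*}
where $Y,Y'$ have only simple poles at $z=w$ and $z=q^2w$. These poles disappear
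in \eqref{EE}, and the two terms cancel. For $n=2$ and $i\ne j$ we have
$E_i(z)E_j(w)=(z-w)(z-q^2w)Y$ and $E_j(w)E_i(z)=(w-z)(w-q^2z)Y$. Now the
denominator of $Y$ is $(z-w)^2(z-q^2w)(z-q^{-2}w)$, and \eqref{EE} follows in the
same way. For $F$, replace $q^2$ by $q^{-2}$. Currents with non-adjacent indices
clearly commute.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{irr}
For $n\ge3$ the module $\N_\ell$ is irreducible over $U$. For $n=2$ it is
irreducible over $\E$ and reducible over $U$.
\end{prop}

\begin{proof}
A $U$-submodule is stable under the $H_{i,r}$. It therefore has the form
$\mathcal B\otimes\mathcal S'$, where $\mathcal S'$ is graded by the charges and is
stable under the modes of the fermion bilinears in \eqref{bos} with $j\neq0$. Put
$\tc_j^\pm(z)=\chi_j^\pm(q^{-j}z)$ for $1\le j\le n$, and
\[
X_{ij}(a,f)=\sum_mf(m)\,\tc^+_{i,a-m}\tc^-_{j,m}\qquad(i\ne j).
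\]
Let $S_{ij}$ be the set of $r\in\Z$ such that $X_{ij}(a,q^{rm})$ preserves
$\mathcal S'$ for all $a$. The currents of $U$ give $0\in S_{j,j+1}\cap S_{j+1,j}$.

Suppose that each $S_{ij}$ contains an infinite arithmetic progression. On a given
vector only finitely many terms of $X_{ij}(a,f)$ are non-zero. By the Vandermonde
determinant, $\mathcal S'$ is then stable under every $\tc^+_{i,m'}\tc^-_{j,m}$
with $i\ne j$. These operators generate $\mathfrak{sl}_\infty$, which acts
irreducibly on $\mathcal S_\ell$. So $\mathcal S'$ is $0$ or $\mathcal S_\ell$.

\smallskip\noindent{\bf The case $n\ge3$.}
For distinct $i,j,l$ we have
\[
[X_{ij}(a,f),X_{jl}(b,g)]=X_{il}\bigl(a+b,\ [b-m]f(m-b)g(m)\bigr).
\]
Varying $b$ with $a+b$ fixed, we get $S_{ij}+S_{jl}\pm1\subset S_{il}$. So all
$S_{ij}$ are non-empty, and $S_{ij}\supset S_{ij}+S_{jl}+S_{lj}+\{-2,0,2\}$. This
gives the required progressions.

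\smallskip\noindent{\bf The case $n=2$.}
For an $\E$-submodule, the currents $F_0$ and $E_0$ give in addition
$-2\in S_{12}$ and $2\in S_{21}$. With $N=a+b+e$, the commutator
$[[X_{12}(a,f),X_{21}(b,1)],X_{12}(e,g)]$ equals $X_{12}(N,\phi)$, where
\begin{align*}
\phi(m)={}&[e-m][N-a-m]f(m-N+a)g(m)\\
&+[N-e-m][a-m]f(m)g(m-N+e).
\end{align*}
Take $f=q^{rm}$ with $r\in S_{12}$ and $g=q^{-2m}$. Fix $N$ and vary $a,e$. The
coefficient of $q^{e+(r-1)a}$ is a non-zero multiple of $q^{(r-2)m}$. So
$S_{12}-2\subset S_{12}$. Symmetrically $S_{21}+2\subset S_{21}$. Thus $\N_\ell$ is
irreducible over $\E$.

The operator $J=\sum_m\tc^+_{1,m}\tc^+_{2,-m}/[m]$ commutes with $X_{12}(a,1)$,
$X_{21}(a,1)$ and $h_1$. Its kernel in $\N_\ell$ is therefore a $U$-submodule. For
$\ell\ge0$ this kernel contains the top component, and $J\ne0$ on $\N_\ell$. For
$\ell<0$ use $\tc^-$ in place of $\tc^+$.
\end{proof}

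For $n\ge3$ and $m\ge0$ we have thus obtained actions on $L(m\om_1,-1)=\N_m$ and
$L(m\om_{n-1},-1)=\N_{-m}$.

\section{Classification}

\subsection{Statement}

\begin{thm}\label{main}
Let $n\ge2$, let $\la$ be dominant integral, and let $k\in\C$. The module
$L(\la,k)$ has a toroidal level-$0$ action if and only if one of the following
holds.
\begin{enumerate}
\item[\rm(0)] $k=0$ and $\la=0$.
\item[\rm(i)] $k=1$ and $\la\in\{0,\om_1,\dots,\om_{n-1}\}$.
\item[\rm(ii)] $k=-1$, $n\ge3$, and $\la=m\om_1$ or $m\om_{n-1}$ with $m\ge0$.
\item[\rm(iii)] $k=-n$.
\end{enumerate}
In the cases {\rm(i)--(iii)} we must have $d^n=q^{\pm n}$. For each such $d$ the
action exists and is unique up to rescaling.
\end{thm}

By Lemma~\ref{dlem} and the symmetries of Section 2.1 we may assume $d=q^{\pm1}$.
Existence follows from Section 3 and the flip. Sections 4.2--4.6 prove necessity
and uniqueness.

We quote two results below: Miki's automorphism, and the classification of
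affinizations in type $A$. They were first proved for transcendental $q$, and we
use them, as is customary, for $0<|q|<1$. A reader who prefers the original
statements may take $q$ transcendental in this section.

\subsection{The top component}

There is an automorphism of $\E$ that exchanges $U$ with $U^0$, and exchanges the
degree with the grading that counts $E_0$ as $1$ and $F_0$ as $-1$
(Ref.~\cite{Mi2} for $n\ge3$, Ref.~\cite{Mi3} for $n=2$; see Ref.~\cite{FJMM},
Section 2). We twist $M=L(\la,k)$ by it. From now on $C=1$, the original action is
that of the zero modes, and $K_0\cdots K_{n-1}=\kappa:=q^k$. The currents
$E_0(z),F_0(z)$ have degree $\pm1$, and the others have degree $0$. Rescaling
becomes $z\mapsto cz$.

Let $v$ be the highest weight vector and $\Lambda$ its affine weight. Put
\[
t=q^{-2},\qquad\sigma=q/d,\qquad p=\sigma^n\in\{1,t^{-n}\}.
\]
The weight space $\Lambda-\alpha_i$ has dimension at most $1$. Hence $K_i^\pm(z)$
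acts on $v$ by the expansions of a function
\begin{equation}\label{Psi}
\Psi_i(z)=q^{\Lambda(h_i)}\frac{z-w_i}{z-u_i},\qquad w_i=t^{\Lambda(h_i)}u_i.
\end{equation}
We write $u,w$ for $u_0,w_0$. The tuple $\Psi$ determines the irreducible
$\E$-module $M$. By Schur's lemma it also determines the toroidal action on
$L(\la,k)$.

By \eqref{HE}, applying $F_j(z)$ at the point $z=a$ multiplies the eigenvalues of
$K^\pm_j(z)$, $K^\pm_{j+1}(z)$, $K^\pm_{j-1}(z)$ respectively by
\begin{equation}\label{box}
t\,\frac{z-a/t}{z-at},\qquad q\,\frac{z-\sigma ta}{z-\sigma a},\qquad
q\,\frac{z-a/\sigma}{z-a/(\sigma t)}.
\end{equation}
We call this adding a box of colour $j$ at $a$.

The component $W=M_0$ is a module over the quantum loop algebra of $\sln$, and it
is irreducible over $U_q(\sln)$. By Ref.~\cite{CP} it is an evaluation module, for
one of the two evaluation homomorphisms. These are exchanged by the flip, so we may
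assume the following description (Ref.~\cite{FM}, Section 4). There is
$c\in\C^\times$ such that the Gelfand--Tsetlin vector with rows $\la^{(i)}$ is an
eigenvector of the $K_i^\pm(z)$, obtained from $v$ by adding boxes of colour $i$ at
\[
c\,\sigma^it^{b-j}\qquad(1\le b\le i\le n-1,\quad\la^{(i)}_b<j\le\la_b).
\]
If $\la$ is a multiple of a fundamental weight, both orientations have this form,
and we choose the one with $p=1$. Put
\[
x_b=c\,t^{b-\la_b},\qquad y_b=x_b/t\qquad(1\le b\le n).
\]
Then $u_i=\sigma^ix_i$ and $w_i=\sigma^iy_{i+1}$ for $i\ge1$.

Let $\theta$ be the highest root, so that $q^\theta=K_1\cdots K_{n-1}$. Consider a
vector of weight $\mu$ in the $U_q(\gl_{n-1})$-component $V(\nu)$ of $W$.
Multiplying the factors \eqref{box} for the colours $1$ and $n-1$, we see that
$q^\theta K_0^\pm(z)$ acts on it by the expansions of
\begin{equation}\label{K0}
\kappa\,\frac{z-w}{z-u}\cdot\frac{z-ct^{-\mu_1}}{z-y_1}\cdot
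\prod_{b=1}^{n-1}\frac{z-pct^{b-\nu_b}}{z-px_b}.
\end{equation}

\subsection{The operator $G(z)$}

In Sections 4.3 and 4.4, $M$ is any irreducible highest weight $\E$-module with
$\Psi$ of the form \eqref{Psi} and $W=M_0$ as above. For $U_q(\gl_n)$ we use the
coproduct $\Delta E=E\otimes K+1\otimes E$, $\Delta F=F\otimes1+K^{-1}\otimes F$.

Let $X$ be a finite-dimensional irreducible module with highest weight vector
$\xi$ and dual covector $\xi^*$. For $T\in\mathrm{End}(X\otimes W)$ define the
\emph{corner} $[T]=(\xi^*\otimes1)T(\xi\otimes1)\in\mathrm{End}\,W$. A
$U_q(\sln)$-linear $T$ is determined by its corner. Indeed, if $[T]=0$, the
subspace $T(\xi\otimes W)$ is stable under the $E_{i,0}$ and has no
$\xi$-component. But a non-zero vector killed by all $E_{i,0}$ has a non-zero
$\xi$-component. So $T$ vanishes on $\xi\otimes W$, which generates $X\otimes W$.

Let $\g=V(\theta)$. By \eqref{EF} and the Serre relations there are
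$U_q(\sln)$-linear maps $\varphi_m:\g\otimes W\to M_{-1}$ and
$\varphi_l^*:M_{-1}\to\g\otimes W$ such that
\[
\varphi_m(\xi\otimes v')=F_{0,m}v',\qquad(\xi^*\otimes1)\varphi_l^*=q^\theta E_{0,l}.
\]
The corner of $\varphi_l^*\varphi_m$ is $q^\theta[E_{0,l},F_{0,m}]$. So
$G_{l+m}=\varphi_l^*\varphi_m$ depends only on $l+m$.

Let $V$ be the vector representation, and let $P$ be the projection of
$V\otimes V^*\otimes W$ onto $\g\otimes W$. Decompose $V^*\otimes W$ into the
$V(\la-\ve_b)$, and then $V\otimes V(\la-\ve_b)$ into the $V(\la-\ve_b+\ve_a)$. We
call this last summand the \emph{channel} $(a,b)$. For $a\ne b$ it occurs exactly
when $\la-\ve_b+\ve_a$ is dominant, and it is then a full isotypic component of
$\g\otimes W$.

\begin{prop}\label{Gprop}
The series $(q-q^{-1})\sum_lG_lz^{-l}$ is the difference of the expansions at
$\infty$ and at $0$ of
\[
G(z)=h(z)\,PD(z)P,\qquad h(z)=\kappa\,\frac{(z-w)(z-px_n)}{(z-u)(z-y_1)}.
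\]
Here $D(z)$ acts on the channel $(a,b)$ by $(z-y_a)/(z-px_b)$ if $a\ne b$, and by
$(z-x_b)/(z-px_b)$ if $a=b$.
\end{prop}

\begin{proof}
It suffices to show that $[G(z)]$ is given by \eqref{K0}. Let $R$ be the universal
$R$-matrix of $U_q(\gl_n)$. It equals $q^{\sum\ve_i\otimes\ve_i}$ times $1$ plus
terms that raise the first factor and lower the second. Put $\Omega=R_{21}R$. Then
$\Omega=\Delta(\Cas)(\Cas\otimes\Cas)^{-1}$, where $\Cas$ acts on $V(\nu)$ by
$q^{(\nu,\nu+2\rho)}$. If $\xi$ has weight $\beta$, then $[\Omega]=q^{2\beta}$. Put
\[
T_1=z-c\,\Omega\quad\text{on }V\otimes W,\qquad
T_2=(z-pct^n\Omega^{-1})^{-1}\quad\text{on }V^*\otimes W.
\]

\smallskip\noindent{\it Step 1.}
We have $[T_1]=z-ct^{-\mu_1}$. We claim that on the component $V(\nu)$
\begin{equation}\label{wig}
[T_2]=\prod_{b=1}^{n-1}(z-pct^{b-\nu_b})\Big/\prod_{b=1}^n(z-px_b).
\end{equation}
This is a standard formula for reduced Wigner coefficients, and we recall its
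proof. Write $V^*=\C\xi\oplus V'$ over $U_q(\gl_{n-1})$. Consider the
$U_q(\gl_{n-1})$-highest vectors of weight $\nu$ in $V^*\otimes W$. There is one in
$\xi\otimes V(\nu)$, and one in $V'\otimes V(\nu+\ve_b)$ for each $b\le n-1$ with
$\nu_b<\la_b$.

On their span, $pct^n\Omega^{-1}$ has the eigenvalues $px_n$ and $px_b$, for the
same values of $b$. By the triangularity of $R$, the block of $\Omega^{-1}$ on
$V'\otimes W$ is the corresponding operator for $\gl_{n-1}$. So that block of
$pct^n\Omega^{-1}$ has the eigenvalues $pct^{b-\nu_b}$. Cramer's rule gives
\eqref{wig}, since the factors with $\nu_b=\la_b$ cancel.

\smallskip\noindent{\it Step 2.}
On $V\otimes V^*\otimes W$ put $T=R_{32}(T_1)_{13}R_{32}^{-1}(T_2)_{23}$. The
covector $\xi^*$ of $V^*$ satisfies $\xi^*R_{32}^{\pm1}=q^{\mp\ve_n}\xi^*$. Hence
$[T]=[T_1][T_2]$, and by Step 1, $h(z)[T]$ equals \eqref{K0}.

\smallskip\noindent{\it Step 3.}
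The coproduct formulas for $R$ give
\[
R_{32}\Omega_{13}R_{32}^{-1}=\Cas_{12}^{-1}\Cas_{123}\Cas_{23}^{-1}\Cas_2.
\]
In particular $T$ is $U_q(\gl_n)$-linear. We have $P\,\Cas_{12}^{-1}=q^{-2n}P$. On
the channel $(a,b)$, the operator $c\,q^{-2n}\Cas_{123}\Cas_{23}^{-1}\Cas_2$ acts
by $y_at^{\delta_{ab}}$, and $(T_2)_{23}$ acts by $(z-px_b)^{-1}$. Therefore
$PTP=PD(z)P$, and this operator has the same corner as $T$.
\end{proof}

If $M$ is irreducible under the zero modes, then
\begin{equation}\label{star}
\varphi_0\ \text{is surjective}.
\end{equation}

\begin{lem}\label{hank}
Assume \eqref{star}.
\begin{enumerate}
\item[\rm(a)] If $G(z)$ acts on an isotypic component by a scalar, that scalar is a
rational function of degree at most $1$.
\item[\rm(b)] On a multiplicity space of dimension $m$, the entries of $G(z)$ have
a common denominator of degree at most $m$.
\item[\rm(c)] If $G_0G_1=G_1G_0$, then $G_1^2=G_0G_2$.
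\end{enumerate}
\end{lem}

\begin{proof}
Write $\varphi_1=\varphi_0A$ for some operator $A$. In (a) and (b) we choose $A$ to
be $U_q(\sln)$-linear. Then $G_{l+1}=G_lA$ for all $l$. So any polynomial that
annihilates $A$ annihilates $\sum G_lz^{-l}$, and is therefore a denominator for
$G(z)$. This proves (b). In (a), either all $G_l$ vanish on the component or $A$ is
a scalar there. Finally $G_1^2=G_1G_0A=G_0G_1A=G_0G_2$.
\end{proof}

\subsection{The first excited level}

\begin{prop}\label{one}
Assume \eqref{star} and $\la\ne0$. Then $p=1$, and one of the following holds.
\begin{enumerate}
\item[\rm(1)] $w=y_1$ and $u=x_n$. Here $k=-n$.
\item[\rm(2)] $\la=m\om_1$ and $(w,u)=(y_1,y_2)$, or $\la=m\om_{n-1}$ and
$(w,u)=(x_{n-1},x_n)$, with $m\ge2$. Here $k=-1$.
\item[\rm(3)] $\la$ is fundamental and $u=w$. Here $k=1$.
\item[\rm(4)] $\la=\om_1$ and $w=y_1$, or $\la=\om_{n-1}$ and $u=x_n$.
\end{enumerate}
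\end{prop}

\begin{proof}
Let $I=\{b:\la_b>\la_{b+1}\}$. The multiplicity space of $W$ in
$V\otimes V^*\otimes W$ has a basis given by the channels $(b,b)$,
$b\in I\cup\{n\}$. On this space $1-P=e\,e^*$ has rank one. By Frobenius
reciprocity all coordinates of $e$ and $e^*$ are non-zero.

\smallskip\noindent{\bf The case $p\ne1$.}
By our convention $|I|\ge2$. We first claim that $PrP\ne0$ for every non-zero
diagonal matrix $r$. If $PrP=0$, then $r=f\,e^*+e\,f^*$ for some $f,f^*$. The
off-diagonal entries give $f_b/e_b=-f^*_{b'}/e^*_{b'}$ for all $b\ne b'$. As there
are at least three indices, the $f_b/e_b$ all equal one constant and the
$f^*_b/e^*_b$ equal its negative. So $r=0$.

Consequently $hPDP$ and $hD$ have poles of the same order at every point. Let
$o(x)$ be the order of the pole of $h$ at $x$, counted negatively for a zero. Then
$hD$ has a pole of order at least $o(x)+1$ if $x$ is one of the $|I|+1$ points
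$px_b$, and at least $o(x)$ otherwise. Since $\sum_xo(x)=0$, a common denominator
has degree at least $|I|+1$. The image of $P$ has dimension $|I|$, so this
contradicts Lemma~\ref{hank}(b).

\smallskip\noindent{\bf The case $p=1$.}
Now $D=1$ on the channels $(b,b)$, so $G(z)=h(z)$ on the $W$-isotypic component.
Since $x_n\ne y_1$, Lemma~\ref{hank}(a) gives
\begin{equation}\label{three}
u=w\quad\text{or}\quad w=y_1\quad\text{or}\quad u=x_n.
\end{equation}
On a channel with $a\ne b$, the operator $G(z)$ acts by
\begin{equation}\label{fab}
f_{ab}(z)=\kappa\,\frac{(z-w)(z-x_n)(z-y_a)}{(z-u)(z-y_1)(z-x_b)}.
\end{equation}
The $x_b$ are distinct, and so are the $y_a$. Also $y_a=x_b$ only if $a=b+1$ and
$\la_a=\la_b$, and then the channel does not occur.

Let $i=\min I$ and $j=\max I$. Suppose that $u\ne w$ and that (1) fails. If
$w=y_1$, then $j=1$, since otherwise $f_{1j}$ has degree $2$. If $u=x_n$, then
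$i=n-1$, since otherwise $f_{i+1,n}$ has degree $2$. Together with \eqref{three},
this settles the case of fundamental $\la$.

If $\la$ is not fundamental, the channel $(j+1,i)$ occurs. Two factors must cancel
in $f_{j+1,i}$, so $w\in\{y_1,x_i\}$ and $u\in\{x_n,y_{j+1}\}$. These sets are
disjoint, so $u\ne w$. The previous paragraph then leaves only (1) and (2).

In each case the level is read off from $w/u=t^{k-\la_1+\la_n}$.
\end{proof}

\subsection{Small top components}

We return to $M=L(\la,k)$. It remains to treat $\la=0$ and the case (4). Here
$p=1$. Put $a=\Lambda(h_0)$.

\begin{prop}\label{two}
In these cases $[a][a-1][k+1][k+n]=0$.
\end{prop}

\begin{proof}
We rotate the diagram. If $\la=0$, or if $\la=\om_{n-1}$ and $u=x_n$, move the node
$0$ to $1$. If $\la=\om_1$ and $w=y_1$, move it to $n-1$. After rescaling, the only
non-constant $\Psi_i$ are
\begin{align*}
\text{(A)}\quad&\Psi_1=q^a\frac{z-t^a}{z-1},&
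\Psi_0&=q^\epsilon\frac{z-t^{-1}}{z-t^{-1-\epsilon}}\quad(\epsilon=0,1);\\
\text{(B)}\quad&\Psi_{n-1}=q^a\frac{z-t^a}{z-1},&
\Psi_0&=q\,\frac{z-t^{a+2}}{z-t^{a+1}}.
\end{align*}
The level is $k=a+\epsilon$ in (A) and $k=a+1$ in (B).

The new top component $W$ has highest weight $a\om_1$ or $a\om_{n-1}$. It is
irreducible over $U_q(\sln)$, but it may be infinite-dimensional. The definition of
the $G_l$, the property \eqref{star} and Lemma~\ref{hank}(c) remain valid.

The entries of $G_l$ in a basis of $\g$ are fixed elements of $\E$. For fixed
$X\in\E$, the matrix element $v^*Xv$ in the irreducible module with highest weight
(A) or (B) is a Laurent polynomial in $q^a$. We may therefore compute such elements
for integers $a\ge2$, where Proposition~\ref{Gprop} applies. For these integers
$G(z)$ is a scalar on each isotypic component. Hence the $G_l$ commute for all $a$,
and for our module $M$ we get $G_1^2=G_0G_2$.

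In the case (A), using zero modes, put $v'=F_{n-1}\cdots F_2F_1^2v$ and
\[
\Delta(a)=v^*E_1^2E_2\cdots E_{n-1}\,[G_1^2-G_0G_2]\,v'.
\]
In the case (B) reverse the colours. We write $\doteq$ for equality up to a
non-zero constant and a fixed power of $q^a$. It suffices to show that for integers
$a\ge2$
\begin{equation}\label{Delta}
\Delta(a)\doteq[a][a-1][k+1][k+n].
\end{equation}

\smallskip\noindent{\it Step 1.}
By \eqref{fab}, $G(z)$ has degree at most $1$ on all isotypic components but one,
and $G_1^2-G_0G_2$ vanishes on those. The exception is the channel $(2,1)$ in (A)
and $(n,n-1)$ in (B). There $G(z)$ acts respectively by
\[
\kappa\,\frac{(z-t^a)(z-t^{a+n-1})}{(z-1)(z-t^{-1-\epsilon})},\qquad
\kappa\,\frac{(z-t^a)(z-t^{a+2})}{(z-1)(z-t^{1-n})}.
\]
For a function with two simple poles, $G_1^2-G_0G_2$ is proportional to the product
of the two residues. Hence on this channel
\begin{equation}\label{hk}
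G_1^2-G_0G_2\doteq[a][a+n-1][k+1][k+n]
\end{equation}
in both cases.

\smallskip\noindent{\it Step 2.}
The weight spaces of $W$ are one-dimensional. So the corner of the projection onto
the exceptional channel acts on $v'$ by a scalar $\pi(a)$. By the diagram
automorphism of $U_q(\sln)$, this scalar is the same in (A) and (B).

We compute it in (A), where only the exceptional channel has a pole at $z=1$. By
\eqref{K0},
\[
[G(z)]v'=\kappa\,\frac{(z-t)(z-t')}{(z-1)(z-t^{-1-\epsilon})}\,v',
\]
where $t'=t$ for $n\ge3$ and $t'=t^2$ for $n=2$. Comparing residues at $z=1$ gives
\[
\pi(a)=\frac{(1-t)(1-t')}{(1-t^a)(1-t^{a+n-1})}\doteq\frac1{[a][a+n-1]}.
\]
Finally $v^*E_1^2E_2\cdots E_{n-1}v'\doteq[a][a-1]$. Multiplying this by $\pi(a)$
and \eqref{hk}, we obtain \eqref{Delta}.
\end{proof}

The cases $k=-1$ and $k=-n$ are in the list of Theorem~\ref{main}, except for
$k=-1$, $n=2$. So are the cases $[a]=0$, and $[a-1]=0$ with $\la=0$. If $[a-1]=0$
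and $\la\ne0$, then $\Lambda$ is the sum of two adjacent fundamental weights and
$k=2$. For $n\ge3$ we can rotate so that $\la=\om_1+\om_2$, which contradicts
Proposition~\ref{one}.

In each case of the list, we have found that for $d=q$ the tuple $\Psi$ is
determined by $(\la,k)$ up to rescaling. By the flip the same holds for $d=q^{-1}$.
This proves uniqueness. Only two cases with $n=2$ remain to be excluded.

\subsection{The case $n=2$}

\noindent{\bf The weight $\Lambda_0+\Lambda_1$.}
Let $Y_{i,m}$ stand for the function $q(z-t^{m+1})/(z-t^m)$ in the $i$-th place. By
Proposition~\ref{one}(4), up to rotation and rescaling, $\Psi=Y_{0,-1}Y_{1,1}$. A
box of colour $i$ at $t^m$ multiplies an eigenvalue by
$Y_{i,m}^{-1}Y_{i,m-1}^{-1}Y_{1-i,m}Y_{1-i,m-1}$.

We use a standard consequence of \eqref{HE} and \eqref{EF} (see Ref.~\cite{MY}). If
an eigenvalue $\psi$ occurs and $\psi_i$ has a pole at $t^m$, then we obtain
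another eigenvalue that occurs either by adding or by removing a box of colour $i$
at $t^m$. Starting from $\Psi$, we find the following eigenvalues.
\begin{align*}
\Lambda-\alpha_1:\quad&Y_{0,-1}Y_{0,0}Y_{0,1}Y_{1,0}^{-1};\\
\Lambda-\alpha_0:\quad&Y_{0,-2}^{-1}Y_{1,-2}Y_{1,-1}Y_{1,1};\\
\Lambda-\alpha_0-\alpha_1:\quad&Y_{0,-3}Y_{1,-3}^{-1}Y_{1,-1}Y_{1,1},\qquad
Y_{0,-2}^{-1}Y_{0,0}Y_{0,1}Y_{1,-2}Y_{1,-1}Y_{1,0}^{-1}.
\end{align*}
In the last line, $\psi_0$ has a pole at $t^{-3}$ and at $1$ respectively. Removing
these boxes does not give the only eigenvalue of weight $\Lambda-\alpha_1$, so they
can be added. Thus the weight $\Lambda-2\alpha_0-\alpha_1$ contains two
eigenvectors, with
\[
\psi_1=Y_{1,-4}Y_{1,-1}Y_{1,1}\qquad\text{and}\qquad\psi_1=Y_{1,-2}Y_{1,-1}^2.
\]
These functions have degrees $3$ and $2$. Both vectors are killed by $E_1(z)$,
because $\Lambda-2\alpha_0$ is not a weight. By \eqref{EF}, their images under the
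$F_{1,m}$ span a space of dimension at least $5$, of weight
$\Lambda-2\alpha_0-2\alpha_1$.

On the other hand $\Lambda=\rho$, so the character of $M$ is
$e^\rho\prod_{\alpha>0}(1+e^{-\alpha})$. There are just $4$ ways to write
$2\alpha_0+2\alpha_1$ as a sum of distinct positive roots. This is a contradiction.

\medskip\noindent{\bf The level $-1$.}
Let $\la=m\om_1$. By \eqref{Psi} and Proposition~\ref{one}, the condition
\eqref{star} leaves at most two tuples $\Psi$ up to rescaling, and only one if
$m=0$. We show that they are the highest weights of the modules $\N_{\pm m}$,
twisted by Miki's automorphism.

The first excited level of $\N_{\pm m}$ has dimension $3(m+1)$. Indeed, there are
$m+1$ bosonic excitations of the top component, $2m$ fermionic ones, and $2$ states
with $N_1N_2<0$. Comparing corners gives
$(q-q^{-1})G_0=\kappa-\kappa^{-1}\Omega$ on $\g\otimes W$. The eigenvalues of
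$\Omega$ are among $q^{2m},q^{-4},q^{-2m-4}$, and they differ from
$\kappa^2=q^{-2}$. So $\varphi_0$ is bijective, and $\N_{\pm m}$ satisfies
\eqref{Psi} and \eqref{star}.

For $m\ge1$ the two modules are different, even after rescaling. To see this, use
the untwisted formulas \eqref{bos} and write $E_{0,0}v=c'F_{1,0}v$ and
$F_{0,-1}v=c''E_{1,-1}v$. The product $c'c''$ is invariant under rescaling. A
single fermion term contributes to each of these vectors, and we find
\[
(c',c'')=(-1)^{m+1}(1,q)\ \text{ for }\N_m,\qquad
(c',c'')=(-1)^{m+1}(q^{-2},q)\ \text{ for }\N_{-m}.
\]
So $c'c''=q^{\pm1}$ for $\N_{\pm m}$.

By Proposition~\ref{irr} the $\N_{\pm m}$ are irreducible over $\E$. A toroidal
level-$0$ action on $L(m\om_1,-1)$ would therefore, after rescaling, identify it
with one of them. But they are reducible over $U$. This completes the proof of
Theorem~\ref{main}.\qed

\end{document}
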